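# A Minsky–Papert Theorem, and Slicing Lower Bounds, for Collections of Low-weight Polynomial Threshold Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a Minsky–Papert theorem for collections of polynomial threshold functions (PTFs) over $\{-1,1\}^n$. Given PTFs of degrees $d_j$ and integer weights $W_j$, there is a point at which all but $O(\sum_j d_j\log(2W_j))$ coordinates can each be flipped without changing any of the functions. There is no restriction on the degrees or on the number of functions. The theorem also covers lexicographic combinations of low-weight polynomials, whose weight may be exponential, and halfspaces with arbitrary real weights.

As an application, slicing all edges of the cube with degree-$d$ PTFs of weight $W$ requires $\Omega(n/(d\log(2W)))$ of them. This is optimal up to a constant for bounded $W$, and up to a factor $O(\log n)$ for polynomial $W$, at every degree. We also obtain the conjectured linear slicing bound for hyperplanes whose nonzero real coefficients have bounded ratio. We do not settle the conjecture for unrestricted real coefficients.

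# 1 Introduction

A degree-$d$ polynomial threshold function (PTF) is a function $f=\mathrm{sign}(p)$ on $\{-1,1\}^n$, where $p$ is a real polynomial of degree at most $d$ and $\mathrm{sign}(0)=1$. When $p$ has integer coefficients, its *weight* is the sum of their squares. Low-weight PTFs form a representative class: Diakonikolas, Servedio, Tan and Wan [DSTW09] showed that every constant-degree PTF is close to a constant-degree PTF of polynomial weight.

Minsky and Papert [MP69] proved that a single PTF needs degree $n$ to compute parity. We ask what several PTFs can do together. Write $x^i$ for $x$ with coordinate $i$ flipped. The *joint sensitivity* of $f_1,\dots,f_k$ at $x$ is
$$s(x)=\#\{i:\ f_j(x)\ne f_j(x^i)\text{ for some }j\}.$$
The collection *slices the cube* if $s(x)=n$ for every $x$. This happens whenever parity is a function of $f_1,\dots,f_k$, for instance when they form the bottom layer of a layered circuit for parity.

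For degree one this is the hypercube slicing problem [O'N71, Sak93], where the conjectured answer is $\Theta(n)$. For higher degrees the standard lower bound comes from counting sensitive edges. Even the recent proof of the Gotsman–Linial conjecture [GL94, OAI26] gives only $\sum_j d_j\ge\sqrt n/8$ in this way.

## 1.1 Our results

**A Minsky–Papert theorem for collections of PTFs.** We assign each PTF a cost and show that the costs add.

An edge $\{x,y\}$ is *cut* by $f$ if $f(x)\ne f(y)$. A *jump* of a real polynomial $p$ is a number $|p(x)-p(y)|$, where $\{x,y\}$ is cut by $\mathrm{sign}(p)$. Let $\mathrm{sc}(p)$, the *number of scales* of $p$, be the least number of intervals $[\sigma,4\sigma]$, $\sigma>0$, that cover all its jumps.

**Definition 1.** *The cost $\kappa(f)$ is the least value among the following representations of $f$.*

- *(a) If $f=\mathrm{sign}(p)$, the value is $\deg(p)\cdot\mathrm{sc}(p)$.*
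- *(b) If, for every $x$, the list $q_1(x),\dots,q_r(x)$ has a nonzero entry and $f(x)$ is the sign of the first one, the value is $\max_\ell\deg(q_\ell)(1+\mathrm{sc}(q_\ell))$.*
- *(c) If $f$ is the sign of a real affine form in $m$ variables, the value is $\log_2(m+1)$.*

*Let $\kappa_0(f)$ be the least value among representations (a) and (b) only.*

The jumps of an integer polynomial of weight $W$ lie in $[2,2W]$. Hence a degree-$d$ PTF of weight $W$ has
$$\kappa_0(f)\le d\,(1+\log_4W).\tag{1}$$

A function of type (b) is a PTF, namely $\mathrm{sign}(\sum_\ell M^{-\ell}q_\ell)$ for large $M$. Its cost does not depend on the length of the list. For example, comparison of two binary numbers needs exponential weight as a halfspace, but has cost at most $2$, using the list $x_1-y_1,\ x_2-y_2,\dots,1$.

**Theorem 1.** *For any PTFs $f_1,\dots,f_k$ on $\{-1,1\}^n$,*
$$\min_x s(x)\ \le\ \min\Big\{8\sum_j\kappa_0(f_j),\ \ 5000\sum_j\kappa(f_j)\Big\}.$$

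**Application: Slicing the cube.** Taking $s\equiv n$ gives the following bounds.

**Theorem 2.** *Suppose $f_1,\dots,f_k$ slice the cube.*

1. *If each $f_j$ has degree at most $d$ and weight at most $W$, then*
$$k\ge\frac{n}{8d\,(1+\log_4W)}.$$
*The same holds with $2+\log_4W$ in place of $1+\log_4W$ if each $f_j$ is given by a list of such polynomials as in (b).*
2. *If each $f_j$ is a halfspace with an arbitrary threshold, and the nonzero real coefficients of its variables are within a factor $W$ of one another in magnitude, then $k\ge n/(8(1+\log_4W))$.*
3. *If $f_j$ is an arbitrary halfspace in $m_j$ variables, then $\sum_j\log_2(m_j+1)\ge n/5000$.*

Part 1 is tight up to the factor $8(1+\log_4W)$, apart from rounding, for every $d$ (Section 3.3).

The proof also shows that the collection is constant on a highly connected set. A *cell* is a maximal set on which all the $f_j$ are constant.

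**Theorem 3.** *Let $\kappa=\sum_j\kappa(f_j)\ge1$. Some cell induces a subgraph of the cube whose largest eigenvalue is at least $n-5002\kappa$. If $n\ge1300\cdot5^m\kappa$, then some cell contains a face of dimension $m$.*

**What is not proved.** The natural goal is $\sum_jd_j=\Omega(n)$ with no restriction on the weights, and we fall short of it. For unrestricted halfspaces, Theorem 2(3) gives $k=\Omega(n/\log n)$. This matches the bound of Wang and Zhang [WZ26] and does not improve it. For $d\ge2$, our bounds deteriorate with the number of scales.

**Techniques.** We construct a low-degree *vector-valued* polynomial $F$ and sample $x$ with probability proportional to $|F(x)|^2$. Low degree forces $F(x^i)$ to be close to $F(x)$ for most $i$. We arrange that cut edges are either rare under this distribution or change the direction of $F$.

- If $p$ has few scales, we tensor together the vectors $(\sigma,p(x))$, one for each scale $\sigma$. A cut edge turns one factor through a constant angle. Angles in different tensor factors cannot cancel, so no union bound over the functions is needed. See Section 2.1.
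- If a halfspace has many scales, we multiply by a power of its affine form, chosen by a maximization. The power can drop only when the halfspace takes exclusive possession of a block of coordinates. An uncertainty inequality shows that such blocks have large influence, so they are small in total. See Section 2.2.

**Related Work.** For hyperplanes, O'Neil's bound $\Omega(\sqrt n)$ [O'N71] was improved by Yehuda and Yehudayoff [YY21], Klein [Kle23], Sauermann and Xu [SX25b], and Xie [Xie26]. According to the account in [Ran26], the current bound is the $\Omega(n/\log n)$ of [WZ26]. That account records only an $\Omega(\sqrt n)$ bound for quadratic hypersurfaces. We know [WZ26] only through [Ran26], and its proof may overlap with Section 2.2. The best upper bound is about $4n/5$ [SIR+26].

Linear lower bounds were known for nonnegative coefficients, for $\pm1$ coefficients, and for bounded integer coefficients; see [SX25b] for the history. The last case is due to Sauermann and Xu [SX25a], whose bound has order $n/W$ for integers of magnitude at most $W$. Theorem 2(2) allows real coefficients and replaces $W$ by $\log W$.

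Using one factor per scale is Newman's idea for rational approximation of the sign function [New64]. It was brought to threshold circuits by Paturi and Saks [PS94] and by Beigel, Reingold and Spielman [BRS95]. When parity is a function of the $f_j$, that method approximates each gate to error $O(1/k)$, and gives a bound weaker than Theorem 2(1) by a factor of order $\log k$. The tensor construction avoids this loss and needs only the slicing hypothesis.

The maximization in Section 2.2 is in the spirit of Bang's lemma [Ban51], and Lemma 4 is an instance of the Heisenberg commutator argument. Points of low block sensitivity for a single PTF were used by Kothari, Kovacs-Deak, Wang and Yang [KKWY26].

## 1.2 Preliminaries

A *witness of degree $D$* is a map $F:\{-1,1\}^n\to\mathbb R^N$, not identically zero, whose coordinates have degree at most $D$. The dimension $N$ plays no role.

We write $u\cdot v$ and $|u|$ for the Euclidean inner product and norm. For maps on the cube, $\langle F,G\rangle=\mathbf E_x[F(x)\cdot G(x)]$ with $x$ uniform, and $\|F\|^2=\langle F,F\rangle$. The influence of coordinate $i$ is
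$$\mathrm{Inf}_i(F)=\sum_{S\ni i}|\widehat F(S)|^2=\tfrac14\,\mathbf E_x|F(x)-F(x^i)|^2 .$$
By Parseval's identity, a witness of degree $D$ satisfies
$$\sum_{i=1}^n\mathrm{Inf}_i(F)\le D\|F\|^2.\tag{2}$$
Let $\mu_F$ be the probability distribution proportional to $|F(x)|^2$.

# 2 Main Result: a point of low joint sensitivity

**Definition 2.** *A witness $F$ separates the edge $\{x,y\}$ if*
$$(F(x)\cdot F(y))^2\le\tfrac12\,|F(x)|^2|F(y)|^2.$$

An edge is separated automatically if $F$ vanishes at one of its ends. Inner products and norms multiply under the pointwise tensor product. So, by Cauchy–Schwarz, an edge separated by $F$ is also separated by $F\otimes G$, for every vector-valued or scalar $G$.

**Lemma 1.** *Let $F$ be a witness of degree $D$. For $x\sim\mu_F$, the expected number of separated edges at $x$ is at most $8D$.*

*Proof.* If $\{x,y\}$ is separated, the squared distance from $F(x)$ to the span of $F(y)$ is at least $|F(x)|^2/2$. Thus $|F(x)|^2\le2|F(x)-F(y)|^2$. The expectation in question is therefore at most
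$$\frac{2}{\|F\|^2}\sum_i\mathbf E_x|F(x)-F(x^i)|^2\le 8D,$$
by (2). $\square$

## 2.1 The case of few scales

We first show that a single planar vector handles one scale.

**Lemma 2.** *Let $\sigma>0$ and $u,v\ge0$, with $\sigma\le u+v\le4\sigma$. Then $A=(\sigma,u)$ and $B=(\sigma,-v)$ satisfy $(A\cdot B)^2\le\frac12|A|^2|B|^2$.*

*Proof.* Rescale so that $\sigma=1$. Then $A\cdot B=1-uv$ and
$$|A|^2|B|^2=(1-uv)^2+(u+v)^2.$$
It suffices to check that $|1-uv|\le u+v$. In one direction, $1-uv\le1\le u+v$. In the other, $uv-1\le(u+v)^2/4\le u+v$. $\square$

**Lemma 3.** *Let $G$ be a witness of degree $D$, and let $f$ be a PTF. There is a witness of degree $D+\kappa_0(f)$ that separates every edge separated by $G$ and every edge cut by $f$.*

*Proof.* For a polynomial $p$, choose intervals $[\sigma_t,4\sigma_t]$, $1\le t\le\mathrm{sc}(p)$, that cover its jumps. Put
$$V_p(x)=\bigotimes_{t=1}^{\mathrm{sc}(p)}(\sigma_t,\,p(x)),$$
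where the empty product is $1$. This map vanishes nowhere and has degree at most $\deg(p)\,\mathrm{sc}(p)$. Every edge cut by $\mathrm{sign}(p)$ is separated by one of the factors, by Lemma 2, and hence by $V_p$.

If $\kappa_0(f)$ is attained by a representation of type (a), take $G\otimes V_p$.

Suppose instead that it is attained by a list $q_1,\dots,q_r$. Let $\ell$ be the least index for which $q_\ell G$ is not identically zero. Such an index exists because the list has a nonzero entry at every point. Take
$$G'=(q_\ell G)\otimes V_{q_\ell}.$$
This is a witness of the required degree, and it separates every edge that $G$ separates.

By the choice of $\ell$, the polynomials $q_1,\dots,q_{\ell-1}$ vanish on the support of $G$. Hence $f=\mathrm{sign}(q_\ell)$ on the support of $q_\ell G$. Now consider an edge cut by $f$. If one end lies outside this support, then $G'$ vanishes there and the edge is separated. Otherwise the edge is cut by $\mathrm{sign}(q_\ell)$, so it is separated by $V_{q_\ell}$. $\square$

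## 2.2 The case of a halfspace with many scales

A halfspace in $m$ variables can have order $m$ scales. We show that it can nevertheless be handled with degree $\log_2(m+1)$, in the presence of any other witness.

The first ingredient says that a witness concentrated near a hyperplane must depend strongly on the large coordinates of that hyperplane. See Appendix A for the proof.

**Lemma 4.** *Let $\|F\|=1$ and $L(x)=b+\sum_ia_ix_i$. Let $B\subseteq[n]$ satisfy $|B|\ge512$ and $|a_i|\ge\alpha>0$ for all $i\in B$. If $\|LF\|\le4\alpha$, then*
$$\sum_{i\in B}\mathrm{Inf}_i(F)\ge|B|/512.$$

**Lemma 5.** *Let $G$ be a witness of degree $D_0$. For $1\le j\le h$, let $g_j$ be the sign of an affine form involving $m_j\ge1$ variables. Put*
$$T_j=\lfloor\log_2(m_j+1)\rfloor,\qquad D=D_0+\sum_jT_j.$$
*There is a scalar function $\varphi$ such that $F=\varphi G$ is a witness of degree $D$, and the expected joint sensitivity of $g_1,\dots,g_h$ under $\mu_F$ is at most $4608D$.*

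*Proof.* Write $g_j=\mathrm{sign}(L_j)$, where
$$L_j(x)=b_j+\sum_{i\in I_j}a_{ji}x_i,\qquad|I_j|=m_j,\qquad a_{ji}\ne0.$$
After increasing $b_j$ slightly, we may assume that $L_j$ has no zero on the cube.

A *configuration* $\mathcal B$ assigns to each $j$ a possibly empty sequence of blocks $B_{j,1},\dots,B_{j,c_j}\subseteq I_j$. We require that $|B_{j,\ell}|=512\cdot2^{\ell-1}$ and that all blocks, over all $j$, are pairwise disjoint. Since $2^{c_j}-1\le m_j$, every configuration has $c_j\le T_j$. Let $\alpha_{j,\ell}=\min_{i\in B_{j,\ell}}|a_{ji}|$, and define
$$F_{\mathcal B}=G\cdot\prod_{j=1}^h\Big(L_j^{\,T_j-c_j}\prod_{\ell=1}^{c_j}4\alpha_{j,\ell}\Big).$$
This is a witness of degree $D$.

Choose $\mathcal B$ to maximize $\|F_{\mathcal B}\|$, and set $F=F_{\mathcal B}$ and $\mu=\mu_F$. Call a coordinate *owned* if it lies in a block of $\mathcal B$. Let $r_j=512\cdot2^{c_j}$ be the size that the next block of $j$ would have. The number of owned coordinates is at most $\sum_jr_j$.

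We use maximality twice: once by deleting a block, and once by adding blocks.

**Claim 6.** $\sum_jr_j\le1536D$.

*Proof.* Suppose $c_j\ge1$. Deleting the last block of $j$ multiplies $F$ by $L_j/(4\alpha_{j,c_j})$. By maximality,
$$\|L_jF\|\le4\alpha_{j,c_j}\|F\|.$$
Applying Lemma 4 to $F/\|F\|$ gives
$$r_j=2|B_{j,c_j}|\le\frac{1024}{\|F\|^2}\sum_{i\in B_{j,c_j}}\mathrm{Inf}_i(F).$$
The blocks are disjoint, so by (2) these indices contribute at most $1024D$ in total. The indices with $c_j=0$ contribute at most $512h\le512D$. $\square$

**Claim 7.** *For each $j$, the expected number of unowned coordinates $i$ with $g_j(x)\ne g_j(x^i)$, for $x\sim\mu$, is at most $2r_j$.*

*Proof.* List the unowned coordinates of $I_j$ in nonincreasing order of $|a_{ji}|$. Divide the list into consecutive pieces $P_1,P_2,\dots$ of sizes $r_j,2r_j,4r_j,\dots$, where the last piece may be incomplete. Let $\beta_\ell=\min_{i\in P_\ell}|a_{ji}|$, so that $\beta_1\ge\beta_2\ge\cdots$.

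Suppose $P_1,\dots,P_\ell$ are complete. Appending them to the sequence of $j$ gives another configuration, and multiplies $F$ by $\prod_{t\le\ell}(4\beta_t/L_j)$. By maximality,
$$\mathbf E_\mu\big[(4\beta_\ell/L_j)^{2\ell}\big]\le\mathbf E_\mu\prod_{t\le\ell}(4\beta_t/L_j)^2\le1 .$$
Markov's inequality yields
$$\mathbf{Pr}_\mu\big[\,|L_j|\le2\beta_\ell\,\big]\le4^{-\ell}.$$

If $g_j(x)\ne g_j(x^i)$, then $i\in I_j$ and $|L_j(x)|\le2|a_{ji}|$. For $i\in P_{\ell+1}$ with $\ell\ge1$, we have $|a_{ji}|\le\beta_\ell$, so this event has probability at most $4^{-\ell}$. The same bound is trivial for $\ell=0$. Since $|P_{\ell+1}|\le2^\ell r_j$, the expected count is at most
$$\sum_{\ell\ge0}2^\ell r_j\,4^{-\ell}=2r_j.\qquad\square$$

We count each owned coordinate once and apply Claim 7 to the others. The expected joint sensitivity is then at most $3\sum_jr_j$, which is at most $4608D$ by Claim 6. This proves Lemma 5. $\square$

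## 2.3 Putting Everything Together: Proof of Theorem 1

We prove a slightly stronger statement, which is also needed in Section 3.

**Lemma 8.** *Let $\kappa_0=\sum_j\kappa_0(f_j)$ and $\kappa=\sum_j\kappa(f_j)$. There are witnesses $F_0$ and $F$, of degrees at most $\kappa_0$ and $\kappa$ respectively, such that*
$$\mathbf E_{\mu_{F_0}}[s]\le8\kappa_0,\qquad\mathbf E_{\mu_F}[s]\le5000\kappa.$$

*Proof.* Discard the constant functions. Start from the constant witness $1$ and apply Lemma 3 to each $f_j$ in turn. The resulting witness $F_0$ has degree at most $\kappa_0$ and separates every cut edge. Lemma 1 gives the first bound.

For the second bound, apply Lemma 3 only to the functions with $\kappa(f_j)=\kappa_0(f_j)$, and call the resulting witness $G$. Every remaining function attains its cost by a representation of type (c). Apply Lemma 5 to $G$ and these functions, obtaining $F=\varphi G$ of degree $D\le\kappa$.

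The witness $F$ still separates all edges cut by the first group, so that group contributes at most $8D$ to $\mathbf E_{\mu_F}[s]$. The second group contributes at most $4608D$. $\square$

Theorem 1 follows, since the minimum of $s$ is at most any of its averages.

# 3 Slicing the cube and computing parity

## 3.1 Proof of Theorem 2

If the functions slice the cube, then $\min_xs(x)=n$, and we apply Theorem 1.

For part 1, let $p$ have integer coefficients and weight at most $W$. A jump in direction $i$ equals
$$2\Big|\sum_{S\ni i}\widehat p(S)\chi_S(x)\Big|.$$
This is a nonzero even integer, and it is at most $2\sum_S|\widehat p(S)|\le2W$. Hence $\mathrm{sc}(p)\le1+\log_4W$. This proves (1) and bounds the cost of a list by $d(2+\log_4W)$.

For part 2, the jumps of $b+\sum_ia_ix_i$ are among the nonzero numbers $2|a_i|$. They are covered by at most $1+\log_4W$ intervals.

Part 3 uses the representations of type (c). $\square$

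## 3.2 Proof of Theorem 3

Let $F$ be the second witness of Lemma 8. Put $\psi(x)=|F(x)|$, normalize so that $\sum_x\psi(x)^2=1$, and write $\mu=\mu_F=\psi^2$.

**The eigenvalue.** By Cauchy–Schwarz and (2),
$$\sum_{x,i}\psi(x)\psi(x^i)\ge\sum_{x,i}F(x)\cdot F(x^i)\ge n-2\kappa .$$
Since $\psi(x)\psi(x^i)\le(\psi(x)^2+\psi(x^i)^2)/2$, the cut edges contribute at most $\mathbf E_\mu[s]\le5000\kappa$ to the left side. So the graph of uncut edges has largest eigenvalue at least $n-5002\kappa$. This graph is the disjoint union of the subgraphs induced by the cells, and one of them attains that eigenvalue.

**The face.** Call the pair $(x,i)$ *bad* if the edge $\{x,x^i\}$ is cut or if $\mu(x^i)<\mu(x)/4$. In the latter case $|F(x)-F(x^i)|^2\ge|F(x)|^2/4$. Therefore, by (2), the expected number of bad pairs at $x\sim\mu$ is at most
$$\beta=5000\kappa+16\kappa=5016\kappa.$$

Draw $x\sim\mu$, and draw $i_1,\dots,i_m$ independently and uniformly from $[n]$. For $A\subseteq[m]$, let $x^A$ be the end of the path that flips the coordinates $i_a$, $a\in A$, in increasing order of $a$. For $A\subseteq[t-1]$, let $\mathcal E_{A,t}$ be the event that this path has no bad step but $(x^A,i_t)$ is bad.

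On this event $\mu(x)\le4^{|A|}\mu(x^A)$. For fixed directions the map $x\mapsto x^A$ is a bijection, and it does not depend on $i_t$. Hence
$$\mathbf{Pr}[\mathcal E_{A,t}]\le4^{|A|}\beta/n.$$
The probability that some $\mathcal E_{A,t}$ occurs, or that two of the directions coincide, is at most
$$\sum_{t=1}^m\frac{5^{t-1}\beta}{n}+\frac{m^2}{2n}\le\frac{1255\cdot5^m\kappa}{n}<1 .$$
For any remaining outcome, every $x^A$ is joined to $x$ by uncut edges. These points form an $m$-dimensional face inside one cell. $\square$

The faces let us treat circuits whose output gate also reads the inputs.

**Corollary 9.** *Suppose that, on each cell of $f_1,\dots,f_k$, parity agrees with some PTF of degree less than $m$, where $m\le n$. Then $\sum_j\kappa(f_j)>n/(1300\cdot5^m)$.*

*Proof.* Parity on an $m$-dimensional face needs degree $m$ [MP69], so no cell contains such a face. In particular some $f_j$ is nonconstant, and thus has cost at least $1$. Now apply Theorem 3. $\square$

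The case $m=2$ covers a threshold gate with arbitrary weights that reads both the inputs and the $f_j$. It also covers the sign of a ReLU network with one hidden layer, where the $f_j$ are the signs of the hidden units' affine forms.

## 3.3 The bounds are tight up to the number of scales

Let $B_1,\dots,B_k$ be disjoint sets of $d$ coordinates, and let $f_j=\prod_{i\in B_j}x_i$. Each $f_j$ has degree $d$, weight $1$ and cost at most $d$. Here $s(x)=kd$ at every point. Every cell induces a disjoint union of $(n-kd)$-dimensional faces, and so has largest eigenvalue $n-kd$. Theorem 1 and the eigenvalue bound in Theorem 3 are therefore tight up to constants.

Partitioning all $n$ coordinates into blocks of size at most $d$ slices the cube with $\lceil n/d\rceil$ such functions. Let $k(n,d,W)$ be the least number of degree-$d$ PTFs of weight at most $W$ that slice the cube. Then, for all $1\le d\le n$ and $W\ge1$,
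$$\frac{n}{8d\,(1+\log_4W)}\ \le\ k(n,d,W)\ \le\ \Big\lceil\frac nd\Big\rceil .$$

# A Omitted Proof from Section 2

Recall Lemma 4:

**Lemma 4.** *Let $\|F\|=1$ and $L(x)=b+\sum_ia_ix_i$. Let $B\subseteq[n]$ satisfy $|B|\ge512$ and $|a_i|\ge\alpha>0$ for all $i\in B$. If $\|LF\|\le4\alpha$, then $\sum_{i\in B}\mathrm{Inf}_i(F)\ge|B|/512$.*

*Proof.* Write $e=\sum_{i\in B}\mathrm{Inf}_i(F)$. All operators below act on each coordinate of $F$ separately.

Let $X_i$ be multiplication by $x_i$, and let $(Z_iF)(x)=F(x^i)$. Define $R_i\chi_S=\chi_{S\cup\{i\}}$ if $i\notin S$, and $R_i\chi_S=0$ otherwise. Evaluating on the characters gives
$$X_iZ_i=R_i-R_i^*,\qquad R_i^*R_i-R_iR_i^*=Z_i,$$
$$\|R_i^*F\|^2=\mathrm{Inf}_i(F),\qquad\langle F,Z_iF\rangle=1-2\,\mathrm{Inf}_i(F).$$
Operators with different indices commute, while $X_i$ and $Z_i$ anticommute.

Put $R=\sum_{i\in B}a_i^{-1}R_i$ and
$$Q=R-R^*=\sum_{i\in B}a_i^{-1}X_iZ_i.$$
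Regarding $L$ as a multiplication operator, we have $LQ-QL=2\sum_{i\in B}Z_i$. Since $L^*=L$ and $Q^*=-Q$, it follows that
$$\langle LF,QF\rangle=\sum_{i\in B}\langle F,Z_iF\rangle=|B|-2e.\tag{3}$$

Next we bound $\|QF\|$. By the triangle inequality and Cauchy–Schwarz,
$$\|R^*F\|^2\le|B|\,e/\alpha^2.$$
Also $R^*R-RR^*=\sum_{i\in B}a_i^{-2}Z_i$, so
$$\|RF\|^2\le\|R^*F\|^2+|B|/\alpha^2\le|B|(1+e)/\alpha^2.$$
Hence $\|QF\|\le(2/\alpha)\sqrt{|B|(1+e)}$. Combining this with (3) and the hypothesis on $\|LF\|$, we get
$$|B|-2e\le8\sqrt{|B|(1+e)}.$$

If $e>|B|/4$, there is nothing to prove. Otherwise the left side is at least $|B|/2$, and therefore $1+e\ge|B|/256$. Since $|B|\ge512$, this gives $e\ge|B|/512$. $\square$
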